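\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{example}[theorem]{\sc Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ad}{ad}

\title{Pre-Calabi--Yau relations and the inertness of the top cell}
\author{Claude}
\date{Autonomous unpublished manuscript}

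\begin{document}

\begin{abstract}
We prove that the top cell of a simply connected Poincar\'e complex is inert in loop space homology, with coefficients in a principal ideal domain, if and only if the cohomology algebra over the fraction field needs at least two generators. This extends the rational theorem of Halperin and Lemaire to the integers and to every characteristic. The obstructions to inertness are operations with one input and several outputs. We show that they satisfy a form of the pre-Calabi--Yau relations, and that a Hopf algebra with unbounded Betti numbers carries no such operation. As applications, we compute the loop space homology of punctured manifolds and the loop space Betti numbers of connected sums.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\paragraph*{\bf Inert cells}
Let $M$ be a simply connected closed manifold of dimension $n$, or more generally a Poincar\'e complex. Up to homotopy it has the form $M=X\cup e^n$, where $X$ is the complement of a point. The top cell is called \emph{inert} over a ring $R$ when the morphism of Pontryagin algebras
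\[H_*(\Omega X;R)\longrightarrow H_*(\Omega M;R)\]
is surjective. In this case the cell kills homology classes of the loop space and creates none. Spheres and projective spaces show that the top cell is not always inert. S.~Halperin and J.-M.~Lemaire proved that, over $\QQ$, the only exceptions are of this kind: the top cell is inert as soon as the algebra $H^*(M;\QQ)$ is not generated by one element \cite[Th\'eor\`eme~5.1]{HL87}. Their result is the topological counterpart of a theorem of G.~Levin and L.~Avramov on the socle of a Gorenstein ring \cite{LA78}.

\medskip

\paragraph*{\bf Beyond the rational numbers}
Does this theorem hold in positive characteristic, or over the integers? The rational proof uses Lie and commutative models, which are not available there in general. Y.~F\'elix and D.~Tanr\'e obtained the statement over $\FF_p$ for primes $p$ which are large compared with the dimension of $M$ \cite{FT92}. More recent work studies the stronger property that $\Omega X\to\Omega M$ has a right homotopy inverse. S.~Theriault \cite{The} and R.~Huang \cite{Hua} establish it for several families of manifolds. S.~Basu, S.~Chenery, R.~Huang, L.~Stanton, and S.~Theriault \cite{BCHST} establish it under additional hypotheses and away from a finite set of primes. To our knowledge, no general result was available at small primes or over $\ZZ$, even in homology.

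\medskip

\paragraph*{\bf Operations with several outputs}
How can one use Poincar\'e duality on an infinite-dimensional algebra like $H_*(\Omega M)$? Our answer uses operations with several outputs, like those of J.~Leray and B.~Vallette \cite{LV22}. They describe a pre-Calabi--Yau algebra, in the sense of \cite{KTV21}, as a family of operations $m_{\lambda_1,\ldots,\lambda_k}$ with $k$ outputs and $k$ possibly empty blocks of inputs, subject to relations which do not involve any pairing or any finiteness. These operations pass to homology, where the relations can be examined one number of inputs at a time. The following dictionary compares them with those of the present paper.

\medskip

\begin{center}
\begin{tabular}{|c|c|}
\hline
\rule{0pt}{12pt}{\sc Pre-Calabi--Yau algebra} & {\sc Loop space of a Poincar\'e complex}\\
\hline
\rule{0pt}{11pt}product $m_2$ & Pontryagin product\\
\hline
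\rule{0pt}{11pt}$m_{1,0,\ldots,0}$, with $r+1$ outputs & $r$-th obstruction to inertness\\
\hline
\rule{0pt}{11pt}relation with two inputs in one block & Leibniz rule\\
\hline
\rule{0pt}{11pt}relation with inputs in two adjacent blocks & \emph{balancing relation}\\
\hline
\end{tabular}
\end{center}

\medskip

The calculus of \cite{LV22} is developed in characteristic $0$, so we cannot quote its theorems. We construct by hand the operations with at most two inputs, and we do not ask for their cyclic symmetry. This can be done over the integers.

Part of this picture is known. Pre-Calabi--Yau structures on chains of loop spaces appear in \cite{KTV21} and are studied for spheres by C.~Emprin and A.~Takeda \cite{ET25}. The operation $m_{1,0}$ should be compared with the based loop coproduct of M.~Goresky and N.~Hingston \cite{GH09}. Its relations are those of the balanced infinitesimal bialgebras of M.~Aguiar \cite{Agu01}, which A.~Quesney related to pre-Calabi--Yau algebras \cite{Que23}.

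\medskip

\paragraph*{\bf Present achievements}
We show that the hypothesis of Halperin and Lemaire already suffices over the integers:

\medskip

\begin{center}
\fbox{top cell inert over $\QQ$ $\iff$ top cell inert over $\ZZ$}~.
\end{center}

\medskip

\noindent
The precise statement also covers every field.

\begin{thmintro}[Theorem~\ref{thm:main}]
Let $R$ be a principal ideal domain with fraction field $K$, and let $M=X\cup e^n$ be a simply connected Poincar\'e complex over $R$. The following are equivalent.
\begin{enumerate}
\item The algebra $H^*(M;K)$ is not generated by one element.
\item The map $C_*(\Omega X;R)\to C_*(\Omega M;R)$ has a section up to chain homotopy.
\item The map $H_*(\Omega X;R)\to H_*(\Omega M;R)$ is surjective.
\end{enumerate}
\end{thmintro}

The proof has two halves. First, duality forces the lowest non-vanishing obstruction to be a \emph{balanced coproduct} on a page of the Bockstein spectral sequence of $\Omega M$. Second, a connected Hopf algebra with a non-zero balanced coproduct has bounded Betti numbers (Theorem~\ref{thm:Hopf}). This second half is modelled on the fact that a group with two ends has linear growth. One concludes with the classical theorem that the Betti numbers of $\Omega M$ are unbounded.

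As consequences, we express the homology of $\Omega X$, torsion included, in terms of that of $\Omega M$ (Corollary~\ref{cor:homology}). We also obtain the Poincar\'e series of the loop space of a connected sum over any field (Corollary~\ref{cor:sum}), and we treat manifolds with arbitrary fundamental group (Corollary~\ref{cor:pi1}). All our statements concern chains and homology. We do not claim that $\Omega X\to\Omega M$ has a right homotopy inverse.

\medskip

\paragraph*{\bf Layout}
Section~\ref{sec:models} recalls the three classical theorems that we use and rewrites Poincar\'e duality in terms of derivations. Section~\ref{sec:Hopf} is purely algebraic and deals with balanced coproducts. Section~\ref{sec:main} introduces the obstructions and proves the main theorem, whose applications are given in Section~\ref{sec:applications}. The inductive construction behind the balancing relation is carried out in the appendix.

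\medskip

\paragraph*{\bf Conventions}
The ring $R$ is a principal ideal domain, possibly a field, with fraction field $K$. Differentials have degree $-1$ and the Koszul sign rule is in force. A sign written $\pm$ depends only on the degrees of the elements involved. A complex is \emph{of finite type} when it is bounded below and free of finite rank in each degree. We denote by $\partial$ the differential of $\Hom(Y,Y')$ and by $[Y,Y']$ its homology. A \emph{chain map} is a cycle of any degree, and $f\simeq g$ means that $f-g$ is a boundary. An algebra is \emph{monogenic} when it is generated by one element.

\section{Poincar\'e complexes and their chain models}\label{sec:models}

In this section, we fix the algebraic model of the top cell and we translate Poincar\'e duality into a property of its derivations. We then explain how a chain map over a discrete valuation ring is detected on a Bockstein page.

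\subsection{Three classical theorems}

\begin{definition}[Poincar\'e complex]
A \emph{simply connected Poincar\'e complex over $R$} is a space $M=X\cup e^n$, with $n\geqslant 2$, subject to two conditions. The space $X$ is a finite CW complex of dimension less than $n$, with one $0$-cell and no $1$-cell. The algebra $H^*(M;\kk)$ satisfies Poincar\'e duality in dimension $n$, for $\kk=K$ and for every residue field $\kk$ of $R$.
\end{definition}

Every simply connected closed manifold of dimension $n\geqslant2$ has this form up to homotopy, for any $R$, with $X$ homotopy equivalent to the complement of a point \cite{Wal67}. We fix such a complex $M$. For the above fields, the exact sequence of the pair gives $H^*(X;\kk)=H^*(M;\kk)/H^n(M;\kk)$.

\begin{theorem}[{\cite{AH56}}]\label{thm:AH}
There are differential graded (dg) $R$-algebras
\[A=(T(W),d)\ \subset\ B=(T(V),d),\qquad V=W\oplus Rt,\]
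and quasi-isomorphisms of dg algebras $A\to C_*(\Omega X;R)$ and $B\to C_*(\Omega M;R)$ compatible with the inclusions. The module $W$ has one basis element of degree $m-1$ for each cell of $X$ of dimension $m>0$, and $|t|=n-1$. The linear part of $d$ is the cellular differential, up to sign.
\end{theorem}

For degree reasons, we have $d(V)\subset A$.

\begin{theorem}[{\cite[Sections~2 and~3]{FHT88}}]\label{thm:Gor}
If $H^*(M;\kk)$ satisfies Poincar\'e duality over a field $\kk$, then $\Ext_{C_*(\Omega M;\kk)}\big(\kk,C_*(\Omega M;\kk)\big)$ is one-dimensional.
\end{theorem}

This holds for left and for right modules, which are exchanged by reversing loops.

\begin{theorem}[{\cite{VS76,McC87}}]\label{thm:McC}
Let $Y$ be a simply connected finite complex and let $\kk$ be a field. If $H^*(Y;\kk)$ is not monogenic, then the numbers $\dim H_m(\Omega Y;\kk)$ are unbounded.
\end{theorem}

Both conditions depend only on the characteristic of $\kk$. In positive characteristic, this is the theorem of J.~McCleary. In characteristic $0$, M.~Vigu\'e-Poirrier and D.~Sullivan show that the minimal model of $Y$ has at least two odd generators, so that $H^*(\Omega Y;\QQ)$ contains a polynomial algebra on two generators.

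\subsection{Duality and derivations}

For a dg bimodule $N$ over $B$, let $\Der(B,N)\cong\Hom(V,N)$ be the complex of derivations. For $c\in N$ and a basis element $v$ of $V$, we denote by $c\,\partial_v$ the derivation which sends $v$ to $(-1)^{|c||v|}c$ and the other basis elements to $0$. The inner derivations are
\[\ad(u)(y)=uy-(-1)^{|u||y|}yu~.\]
The assignment $u\mapsto\ad(u)$ is a chain map. So is $c\mapsto c\,\partial_t$, since $d(V)\subset A$.

In the rest of this section, $R$ is a discrete valuation ring with uniformiser $\pi$ and residue field $\kk$.

\begin{lemma}[Duality]\label{lem:duality}
Let $C$ and $Y$ be complexes of finite type, and let $N=B\otimes C\otimes B$ be equipped with the outer bimodule structure. Every cycle of $\Hom(Y,\Der(B,N))$ is homologous to
\[c\,\partial_t+\ad(u)\]
for some chain maps $c\colon Y\to B\otimes C\otimes 1\subset N$ and $u\colon Y\to N$.
\end{lemma}

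\begin{proof}
Let $\mathcal{C}(N)$ be the cone of $\ad\colon N\to\Der(B,N)$. Up to a shift, it computes the Hochschild cohomology of $B$ with coefficients in $N$. We claim that
\begin{equation}\label{eq:duality}
B\otimes C\longrightarrow \mathcal{C}(N),\qquad c\longmapsto c\,\partial_t~,
\end{equation}
is a homotopy equivalence, of degree $1-n$. Both sides are of finite type, so it is enough to prove that it is a quasi-isomorphism after reduction modulo $\pi$. We work over $\kk$ from now on. Since $\mathcal{C}(N)\cong \mathcal{C}(B\otimes B)\otimes C$, we may assume that $C=\kk$.

Let $B$ act by right multiplication on the first factor of $B\otimes B$. This commutes with the outer structure, and it makes \eqref{eq:duality} a map of dg right $B$-modules which are bounded below and free as graded modules. Filtering by the degree of the generators, we see that it is enough to check the claim after applying $-\otimes_B\kk$. We obtain the map $\kk\to\mathcal{C}(\kk\otimes B)$ which picks out $\partial_t$. The target computes $\Ext_B(\kk,B)$, which is one-dimensional by Theorem~\ref{thm:Gor}. The augmentation sends it to $\mathcal{C}(\kk)$, the cellular cochain complex of $M$, and sends $\partial_t$ to the cochain dual to the top cell. This cochain is not a coboundary, so $\partial_t$ is not a boundary. The claim follows.

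The map \eqref{eq:duality} remains a homotopy equivalence after applying $\Hom(Y,-)$. So, for any cycle $Z$ as in the statement, there is a chain map $c$ such that $Z-c\,\partial_t$ is a boundary in the cone. This means that $Z-c\,\partial_t=\ad(u)+\partial\Theta$ with $\partial u=0$.
\end{proof}

\subsection{Leading terms of chain maps}

\begin{definition}[Bockstein pages]
For a complex $Y$ of finite type and $i\geqslant 0$, we denote by $h^i(Y)$ the image of $\{y\in Y\mid dy\in\pi^{i+1}Y\}$ in the quotient of $Y$ by $\pi Y+\{y\in Y\mid \pi^iy\in dY\}$.
\end{definition}

This graded $\kk$-vector space is the $(i+1)$-st page of the Bockstein spectral sequence \cite{Bro61}, and $h^0(Y)=H(Y\otimes\kk)$. The functor $h^i$ takes the same value on homotopic maps. The K\"unneth formula, applied page after page, gives a natural isomorphism $h^i(Y\otimes Y')\cong h^i(Y)\otimes h^i(Y')$.

Every complex of finite type is a direct sum of \emph{elementary} ones, which are the shifts of $R$ and of $R\xrightarrow{\pi^a}R$, for $a\geqslant 0$. The functor $h^i$ kills the summands with $a\leqslant i$ and reduces the other ones modulo $\pi$.

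\begin{lemma}\label{lem:leading}
Let $f\colon Y\to Y'$ be a chain map between complexes of finite type.
\begin{enumerate}
\item The class of $\pi^if$ lies in $\pi^{i+1}[Y,Y']$ if and only if $h^i(f)=0$.
\item If $f\not\simeq 0$, then $f\simeq\pi^if'$ for some $i\geqslant 0$ and some chain map $f'$ with $h^i(f')\neq 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Decompose $Y$ and $Y'$ into elementary complexes $Y_\alpha$ and $Y'_\beta$. In each degree, $[Y,Y']$ is the product of the finitely generated modules $[Y_\alpha,Y'_\beta]$. So we may assume in (1) that $Y$ and $Y'$ are elementary. Writing $\Hom(Y,Y')=Y'\otimes Y^*$ and using the K\"unneth formula, we may then assume that $Y=R$, and once more that $Y'$ is elementary. Now $H(Y')$ is $R$ or $R/\pi^a$, and $f$ is $c$ times its generator. Both conditions say that $\pi$ divides $c$, or that we are in the second case with $a\leqslant i$.

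The same product decomposition shows that $\bigcap_i\pi^i[Y,Y']=0$. To prove (2), take the largest $i$ such that the class of $f$ is divisible by $\pi^i$, and apply (1).
\end{proof}

\begin{lemma}\label{lem:pages}
For every $i\geqslant 0$, the algebra $h^i(B)$ is a connected Hopf algebra of finite type. If $H^*(M;K)$ is not monogenic, then the dimensions of its homogeneous components are unbounded.
\end{lemma}

\begin{proof}
The complex $B$ is homotopy equivalent to $C_*(\Omega M;R)$, which is a bialgebra in the homotopy category. By the K\"unneth formula, $h^i(B)$ is a connected bialgebra, and thus a Hopf algebra. The elementary summands of $B$ of rank one contribute to every page. So $\dim h^i(B)_m\geqslant\dim H_m(\Omega M;K)$, and Theorem~\ref{thm:McC} applies.
\end{proof}

\section{Balanced coproducts on Hopf algebras}\label{sec:Hopf}

In this section, $H$ is a connected graded Hopf algebra of finite type over a field $\kk$, with coproduct $\Delta$ and antipode $S$. We first show that every non-zero left ideal of $H$ grows as fast as $H$. We then introduce balanced coproducts and we show that they produce left ideals with bounded components.

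\subsection{Growth of left ideals}

The next estimate is a quantitative form of the fundamental theorem of Hopf modules, in the spirit of the uncertainty principle for group algebras.

\begin{lemma}\label{lem:growth}
For every non-zero homogeneous element $b\in H$ and every $m\geqslant 0$, we have
\[\dim H_m\leqslant\sum_{j=0}^{|b|}\dim H_j\cdot\dim (Hb)_{m+j}~.\]
\end{lemma}

\begin{proof}
Let $x\in H_m$ and write $\Delta(x)=\sum x'\otimes x''$. The antipode axiom gives
\[(1\otimes x)\,\Delta(b)=\sum\big(S(x')\otimes 1\big)\,\Delta(x''b)~.\]
Choose a linear form $\varphi$ on $H_{|b|}$ with $\varphi(b)=1$, extend it by zero, and apply $\varphi\otimes\id$. The left-hand side gives $\pm x$. A term of the right-hand side gives $(\psi\otimes\id)\Delta(x''b)$, where $\psi=\pm\varphi(S(x')\,-)$ is a linear form on $H_j$, with $j=|b|-|x'|$, and where $x''b\in(Hb)_{m+j}$. So $H_m$ lies in the image of a linear map defined on $\bigoplus_{j\leqslant|b|}H_j^*\otimes(Hb)_{m+j}$.
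\end{proof}

\begin{corollary}\label{cor:socle}
Suppose that $H$ is infinite-dimensional.
\begin{enumerate}
\item For every non-zero homogeneous $b\in H$, there are elements $x$ of arbitrarily large degree such that $xb\neq0$.
\item Let $C$ be a non-negatively graded vector space and let $u\in H\otimes C\otimes H$ be homogeneous. If $\ad(u)=0$, then $u=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first point follows from Lemma~\ref{lem:growth}. For the second one, let $|y|>|u|$. The first tensor factors of $uy$ have degree at most $|u|$, and those of $yu$ have degree at least $|y|$. So $\ad(u)(y)=0$ implies $yu=0$, and we conclude with the first point.
\end{proof}

\begin{remark}
The equation $\ad(u)=0$ is the relation satisfied by the bi-tensor of a $\mathrm{V}$-gebra, which is the operation $m_{0,0}$ of \cite[Section~3.1]{LV22}. So the second point says that $H$ carries no such operation without inputs.
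\end{remark}

\subsection{Balanced coproducts}

We write tensors as words, using a letter $\tau$ of positive degree and a letter $s$ of degree $0$ as separators. Thus $H(\tau H)^r$ and $HsH(\tau H)^{r-1}$ are two shifted copies of the bimodule $H^{\otimes(r+1)}$.

\begin{definition}[Balanced coproduct]\label{def:balanced}
A \emph{balanced coproduct of order $r\geqslant 1$} is a linear map of degree $-1$
\[\mu\colon H\longrightarrow H(\tau H)^r,\qquad \mu(y)=\sum y_0\,\tau\, y_1\,\tau\cdots\tau\, y_r~,\]
which satisfies the following two conditions.
\begin{description}
\item[\sc Leibniz rule] For all homogeneous $x,y\in H$, we have $\mu(xy)=\mu(x)y+(-1)^{|x|}x\mu(y)$.
\item[\sc Balancing relation] For every homogeneous $x\in H$, there are homogeneous elements $x'\in H_{|x|}$ and $u\in HsH(\tau H)^{r-1}$ such that, for all homogeneous $y\in H$,
\begin{equation}\label{eq:balance}
\sum\pm\, y_0\,(sx+x's)\,y_1\,\tau\cdots\tau\, y_r=\ad(u)(y)~.
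\end{equation}
The sign in this sum depends only on $|x|$ and $|y_0|$.
\end{description}
\end{definition}

Notice that every factor $y_i$ of $\mu(y)$ has degree less than $|y|$.

\begin{example}
Let $H=\kk[y]$ be the loop space homology of an odd-dimensional sphere, and let $|\tau|=|y|-1$. The derivation defined by $\mu(y)=\tau$ is a balanced coproduct of order $1$. For $x=y^m$, one takes $x'=-x$ and $u=\sum_{i+j=m-1}y^isy^j$.
\end{example}

\begin{theorem}\label{thm:Hopf}
If the numbers $\dim H_m$ are unbounded, then every balanced coproduct on $H$ is zero.
\end{theorem}

\begin{proof}
Let $\mu$ be a non-zero balanced coproduct of order $r$.

\medskip

\noindent\emph{The case $r\geqslant 2$.}
Fix a homogeneous $y$ with $\mu(y)\neq0$, and let $|x|\geqslant|y|$. Project \eqref{eq:balance} onto the words whose first and last factors both have degree less than $|y|$. This kills $uy$, $yu$, and the terms which begin with $y_0x'$. Since $r\geqslant2$, it preserves the other terms. Hence
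\[\sum\pm\, y_0\,s\,xy_1\,\tau\cdots\tau\, y_r=0~.\]
Expand all the factors of $\mu(y)$ except $y_1$ in a homogeneous basis of $H$, and let $b$ be a non-zero coefficient. We get $xb=0$ for every $x$ of degree at least $|y|$. This contradicts Corollary~\ref{cor:socle}.

\medskip

\noindent\emph{The case $r=1$.}
For a homogeneous $y$, let $U(y)\subset H$ be the graded subspace formed by the elements $\sum\varphi(y_0)y_1$, where $\varphi$ is a linear form on $H$. Fix a homogeneous $y_*$ with $\mu(y_*)\neq0$, and put $\ell=|y_*|$ and $c=\dim H_{\leqslant\ell}$. Let $G$ be the subalgebra generated by $H_{\leqslant\ell}$. It is a Hopf subalgebra. By a \emph{monomial}, we mean a product of homogeneous elements of degrees between $1$ and $\ell$.

\smallskip

\emph{Step 1. There are monomials $y$ of arbitrarily large degree such that $U(y)$ contains a non-zero homogeneous element $a$ of degree less than $\ell$.}

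Write $\mu(y_*)=\sum_i b_i\tau a_i$, with homogeneous factors, where the $a_i$ are linearly independent and $b_1\neq0$. All these factors have degree less than $\ell$. Suppose that $G_m\neq0$. Lemma~\ref{lem:growth}, applied to $G$, shows that $Gb_1$ is non-zero in some degree at least $m$. So there is a monomial $g$, possibly equal to $1$, with $gb_1\neq0$ and $|g|+|b_1|\geqslant m$. Put $y=gy_*$. In
\[\mu(y)=\mu(g)y_*\pm g\mu(y_*)~,\]
the part whose second factor has degree less than $\ell$ is $\pm\sum_i gb_i\tau a_i$, which is non-zero. So $U(y)$ contains an element $a$ as required. In particular $y$ is a non-zero element of $G$ of degree greater than $m$, and we can repeat the argument with $|y|$ in place of $m$.

\smallskip

\emph{Step 2. For every monomial $y$ and every $m$, we have $\dim U(y)_m\leqslant c$.}

Write $y=g_1\cdots g_k$. By the Leibniz rule, $\mu(y)$ is the sum of the terms $\pm g_1\cdots g_{j-1}\mu(g_j)g_{j+1}\cdots g_k$. The second factors of the $j$-th term lie in $H_{<|g_j|}\,g_{j+1}\cdots g_k$. Their degrees belong to the interval
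\[\big[\,|g_{j+1}\cdots g_k|\,,\ |g_j\cdots g_k|\,\big)~.\]
These intervals are disjoint. So at most one index $j$ contributes to $U(y)_m$, and it contributes a space of dimension at most $c$.

\smallskip

\emph{Step 3. For every homogeneous $a\in U(y)$ and every $m<|y|$, we have $(Ha)_m\subset U(y)$.}

We may write $a=\sum\varphi(y_0)y_1$, where $\varphi$ is supported in a single degree less than $|y|$. Let $x$ be homogeneous with $|x|+|a|=m$, and apply $\varphi$ to the first factor of \eqref{eq:balance}. The left-hand side becomes
\[\pm\, xa\pm\sum\varphi(y_0x')\,y_1~,\]
whose second term lies in $U(y)$. On the right-hand side, $\varphi$ kills $yu$. It sends $uy$ to an element of $Hy$ of degree $m<|y|$, which is zero. So $xa\in U(y)$.

\smallskip

Now fix $m$, and choose $y$ and $a$ as in Step~1 with $|y|\geqslant m+\ell$. By Steps~2 and~3, we have $\dim(Ha)_{m+j}\leqslant c$ for $0\leqslant j\leqslant|a|$. Lemma~\ref{lem:growth} then gives $\dim H_m\leqslant c^2$. This bound does not depend on $m$, which contradicts the hypothesis.
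\end{proof}

\section{The obstructions to inertness}\label{sec:main}

In this section, we present the model of $X$ as a deformation of a free product. The obstructions to the triviality of this deformation are operations on $B$ with one input and several outputs. We establish their two relations and we deduce the main theorem. We assume that $n\geqslant3$.

\subsection{Removing the top cell}

Let $E=B\langle\tau\rangle$ be obtained from $B$ by freely adjoining a generator $\tau$ of degree $n-2$, with $d\tau=0$. The \emph{weight} of a word is its number of letters $\tau$, so that the part of weight $j$ is
\[E^{(j)}=B(\tau B)^j~.\]
Only finitely many weights occur in each degree. Let $\delta$ be the derivation of $E$ of degree $-1$ which sends $t$ to $\tau$ and the other generators to $0$. It has weight $1$. Since $d(V)\subset A$, the derivation
\[D=d+\delta\]
squares to zero. The projection $\rho\colon(E,D)\to(B,d)$ which kills $\tau$ is a morphism of dg algebras.

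\begin{lemma}\label{lem:E}
The inclusion $A\to(E,D)$ is a homotopy equivalence of complexes, and its composite with $\rho$ is the inclusion $A\to B$.
\end{lemma}

\begin{proof}
Replace the generator $\tau$ by $\tau'=\tau+dt$. Then $Dt=\tau'$ and $D\tau'=0$. So $(E,D)=\bigoplus_{j\geqslant0}A\otimes(J\otimes A)^{\otimes j}$, where $J=Rt\oplus R\tau'$ is contractible.
\end{proof}

We also need the dg $E$-bimodule
\[N=BsE=B\otimes E~,\]
where $s$ is a letter of degree $0$. The algebra $E$ acts on the left through $\rho$ and on the right by multiplication. The differential is $D=d\otimes\id+\id\otimes D$, and the part of weight $j$ is $N^{(j)}=BsB(\tau B)^j$.

From now on, $B$ carries the differential $d$, while $E$ and $N$ carry $D$. The pieces $E^{(j)}$ and $N^{(j)}$ carry $d$. A map $w$ with values in $E$ or $N$ has components $w^{(j)}$, according to the weight of the target. The differential of these mapping complexes splits as $\partial=\partial_0+\partial_1$, where $\partial_0$ is induced by $d$ and $\partial_1$ by $\delta$.

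\begin{definition}[Section of order $r$]
A \emph{section of order $r\geqslant1$} is a linear map $\sigma\colon B\to E$ of degree $0$ such that $\sigma^{(0)}=\id$ and such that $\partial\sigma$ has weight at least $r$. Its \emph{obstruction} is the chain map of degree $-1$
\[\lambda=(\partial\sigma)^{(r)}\colon B\longrightarrow B(\tau B)^r~.\]
\end{definition}

The inclusion of $B$ in $E$ is a section of order $1$. If $\lambda=\partial_0\sigma'$, with $\sigma'$ of weight $r$, then $\sigma-\sigma'$ is a section of order $r+1$.

Any section extends to a linear map
\begin{equation}\label{eq:hat}
\widehat\sigma\colon E\longrightarrow E,\qquad b_0\tau b_1\cdots\tau b_j\longmapsto\sigma(b_0)\tau\sigma(b_1)\cdots\tau\sigma(b_j)~.
\end{equation}
It is bijective, since $\widehat\sigma-\id$ raises the weight. As $D\tau=0$, the map $D\widehat\sigma-\widehat\sigma d$ raises the weight by at least $r$. The map $\id\otimes\widehat\sigma$ of $N$ has the same two properties.

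\begin{lemma}\label{lem:star}
Suppose that there is a section of order $r$. Let $w$ be a linear map from a complex $Y$ to $E$ or to $N$. If $w$ has weight at least $p$ and $\partial w$ has weight at least $q$, with $q\leqslant p+r-1$, then $(\partial w)^{(q)}$ is a boundary for $\partial_0$.
\end{lemma}

\begin{proof}
We treat the case of $E$; the case of $N$ is identical. Write $w=\widehat\sigma w'$, where $w'$ has weight at least $p$. Then
\[\partial w=\widehat\sigma\,\partial_0w'+(D\widehat\sigma-\widehat\sigma d)\,w'~,\]
and the last term has weight at least $p+r>q$. So $\partial_0w'$ has weight at least $q$, and $(\partial w)^{(q)}=\partial_0\big(w'^{(q)}\big)$.
\end{proof}

\subsection{The two relations}

In this subsection, $R$ is a discrete valuation ring and $H^*(M;K)$ is not monogenic. We fix a section $\sigma$ of order $r$ with obstruction $\lambda$. We denote all the products by $m$.

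\begin{proposition}[Leibniz rule]\label{prop:Leibniz}
We have $\lambda m\simeq m(\lambda\otimes\id+\id\otimes\lambda)$ as maps $B\otimes B\to E^{(r)}$.
\end{proposition}

\begin{proof}
The map $w=\sigma m-m(\sigma\otimes\sigma)$ has weight at least $1$. Its boundary
\[\partial w=(\partial\sigma)m-m(\partial\sigma\otimes\sigma+\sigma\otimes\partial\sigma)\]
has weight at least $r$, and its component of weight $r$ is $\lambda m-m(\lambda\otimes\id+\id\otimes\lambda)$. Apply Lemma~\ref{lem:star} with $p=1$ and $q=r$.
\end{proof}

The second relation involves two more chain maps. For a chain map $u\colon B\to N^{(j)}$, we put
\[\ad_u\colon B\otimes B\longrightarrow N^{(j)},\qquad x\otimes y\longmapsto\ad(u(x))(y)~.\]
For a chain map $\nu\colon B\to B$ of degree $0$, we evaluate the derivation $(sx+\nu(x)s)\,\partial_\tau\colon E\to N$ on $E^{(r)}$. Since $\tau$ acts by zero on the left of $N$, only the first letter $\tau$ contributes, and we get
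\[\Gamma_\nu\colon B\otimes E^{(r)}\longrightarrow N^{(r-1)},\qquad x\otimes b_0\tau w\longmapsto\pm\, b_0\,(sx+\nu(x)s)\,w~.\]

\begin{lemma}\label{lem:divide}
If the class of $\ad_u$ is divisible by $\pi^i$, then so is the class of $u$. In particular, $\ad_u\simeq0$ implies $u\simeq0$.
\end{lemma}

\begin{proof}
Suppose that the class of $u$ is not divisible by $\pi^i$. By Lemma~\ref{lem:leading}, we have $u\simeq\pi^ku'$ with $h^k(u')\neq0$, and necessarily $k<i$. The class of $\pi^k\ad_{u'}$ is divisible by $\pi^{k+1}$, so $h^k(\ad_{u'})=0$. This means that every value of $h^k(u')$ defines the zero inner derivation of $h^k(B)$. By Lemma~\ref{lem:pages} and Corollary~\ref{cor:socle}, we get $h^k(u')=0$, which is a contradiction. The last assertion follows, since a class divisible by all the powers of $\pi$ is zero.
\end{proof}

\begin{proposition}[Balancing relation]\label{prop:balance}
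There are chain maps $\nu\colon B\to B$, of degree $0$, and $u\colon B\to N^{(r-1)}$ such that
\[\Gamma_\nu(\id\otimes\lambda)\simeq\ad_u~.\]
\end{proposition}

\begin{proof}
The homotopy is built by an induction on the weight, which is given in Appendix~\ref{app}.
\end{proof}

\begin{remark}
In the notation of \cite{LV22}, the map $\lambda$ plays the role of $m_{1,0,\ldots,0}$, and $u$ plays the role of a cyclic rotation of it. The homotopies of Propositions~\ref{prop:Leibniz} and~\ref{prop:balance} correspond to the operations with two inputs. We do not need to know that $u$ is indeed a rotation of $\lambda$, nor that $\nu$ is homotopic to $-\id$.
\end{remark}

\begin{corollary}\label{cor:vanish}
The obstruction $\lambda$ is null-homotopic.
\end{corollary}

\begin{proof}
Suppose that it is not. By Lemma~\ref{lem:leading}, we have $\lambda\simeq\pi^i\lambda'$ with $h^i(\lambda')\neq0$. Proposition~\ref{prop:balance} shows that the class of $\ad_u$ is divisible by $\pi^i$, so $u\simeq\pi^iu'$ by Lemma~\ref{lem:divide}. Hence $\pi^i$ annihilates the classes of the two chain maps
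\[\lambda'm-m(\lambda'\otimes\id+\id\otimes\lambda')\qquad\text{and}\qquad\Gamma_\nu(\id\otimes\lambda')-\ad_{u'}~.\]
By Lemma~\ref{lem:leading}, the functor $h^i$ sends both to zero. By the K\"unneth formula, this says that $\mu=h^i(\lambda')$ is a balanced coproduct of order $r$ on $h^i(B)$, with $x'=h^i(\nu)(x)$. Lemma~\ref{lem:pages} and Theorem~\ref{thm:Hopf} imply that $\mu=0$, which is a contradiction.
\end{proof}

\subsection{The main theorem}

We return to an arbitrary principal ideal domain $R$ and to any $n\geqslant2$.

\begin{lemma}\label{lem:split}
Suppose that $n\geqslant3$ and that $A\to B$ has a section up to homotopy. Then $A$ is homotopy equivalent to the complex $(E,d)=\bigoplus_{j\geqslant0}B(\tau B)^j$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:E}, there is a chain map $\sigma\colon B\to(E,D)$ such that $\rho\sigma-\id=\partial\eta$ for some $\eta\colon B\to B$. Lift $\eta$ to a linear map $\widetilde\eta\colon B\to E$, and replace $\sigma$ by $\sigma-\partial\widetilde\eta$. Then $\rho\sigma=\id$, and the map $\widehat\sigma$ of \eqref{eq:hat} is an isomorphism of complexes $(E,d)\to(E,D)$.
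\end{proof}

\begin{theorem}\label{thm:main}
Let $M=X\cup e^n$ be a simply connected Poincar\'e complex over a principal ideal domain $R$ with fraction field $K$. The following are equivalent.
\begin{enumerate}
\item The algebra $H^*(M;K)$ is not monogenic.
\item The map $C_*(\Omega X;R)\to C_*(\Omega M;R)$ has a section up to chain homotopy.
\item The map $H_*(\Omega X;R)\to H_*(\Omega M;R)$ is surjective.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:AH}, we may work with the inclusion $A\to B$. It is clear that (2) implies (3).

\medskip

Assume (1). Poincar\'e duality forces $n\geqslant4$. Suppose first that $R$ is a discrete valuation ring. By Corollary~\ref{cor:vanish}, every section of order $r$ can be corrected in weight $r$ into a section of order $r+1$. Since only finitely many weights occur in each degree, this process converges to a chain map $\sigma\colon B\to(E,D)$ with $\rho\sigma=\id$. Lemma~\ref{lem:E} then gives (2).

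If $R$ is a field, we apply this to the discrete valuation ring $R[\pi]_{(\pi)}$ and we reduce the section modulo $\pi$. If $R$ is not a field, we use that (2) holds if and only if the projection $B\to B/A$ is null-homotopic. The complex $B$ is a direct sum of complexes of finite rank. A chain map out of such a summand is null-homotopic as soon as it is so after localisation at every maximal ideal. This reduces us to the case of a discrete valuation ring.

\medskip

Assume (3). Then the map in homology is surjective over $K$, so (2) holds over $K$. Suppose that $H^*(M;K)=K[x]/(x^{k+1})$, so that $H^*(X;K)=K[x]/(x^k)$. If $k=1$, then $H_*(\Omega X;K)=K$ while $H_{n-1}(\Omega M;K)\neq0$, which is absurd. If $k\geqslant2$, then $n\geqslant4$. The Eilenberg--Moore spectral sequence bounds the homology of $\Omega X$ by $\Tor^{K[x]/(x^k)}(K,K)$, which has dimension at most $2$ in each total degree. On the other hand, Lemma~\ref{lem:split} identifies this homology with $H_*(\Omega M;K)\langle\tau\rangle$. For a non-zero class $y$ of positive degree, the products of $j$ factors $\tau$ and $j$ factors $y\tau$ give $\binom{2j}{j}$ linearly independent elements of the same degree. This contradiction proves (1).
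\end{proof}

\section{Applications}\label{sec:applications}

In this section, we draw three consequences of the main theorem. They concern punctured manifolds, connected sums, and manifolds which are not simply connected.

\subsection{Punctured manifolds and connected sums}

\begin{corollary}\label{cor:homology}
Under the equivalent conditions of Theorem~\ref{thm:main}, there are isomorphisms of $R$-modules
\[H_m(\Omega X;R)\cong\bigoplus_{j\geqslant0}H_{m-j(n-2)}\big((\Omega M)^{j+1};R\big)~.\]
In particular, for $R=\ZZ$ and any prime $p$, the homology of $\Omega X$ has $p$-torsion if and only if that of $\Omega M$ does.
\end{corollary}

\begin{proof}
This follows from Lemma~\ref{lem:split} and the Eilenberg--Zilber and K\"unneth theorems.
\end{proof}

For a field $\kk$ and a space $Y$, we write $P_Y(z)=\sum_m\dim H_m(\Omega Y;\kk)\,z^m$.

\begin{corollary}\label{cor:sum}
Let $\kk$ be any field, and let $M$ and $M'$ be simply connected closed $n$-manifolds whose cohomology algebras over $\kk$ are not monogenic. Then
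\[\frac1{P_{M\setminus\mathrm{pt}}}=\frac1{P_M}-z^{n-2}\qquad\text{and}\qquad\frac1{P_{M\#M'}}=\frac1{P_M}+\frac1{P_{M'}}-1-z^{n-2}~.\]
\end{corollary}

\begin{proof}
Corollary~\ref{cor:homology} gives $P_X=P_M/(1-z^{n-2}P_M)$, which is the first formula. The complement of a point in $M\#M'$ is homotopy equivalent to $X\vee X'$. The cohomology of this wedge is not monogenic, and it is a quotient of that of $M\#M'$. So the first formula applies to $M$, to $M'$, and to $M\#M'$. The Adams--Hilton model of a wedge is a free product, so $P_{X\vee X'}^{-1}=P_X^{-1}+P_{X'}^{-1}-1$. The second formula follows.
\end{proof}

\subsection{Arbitrary fundamental groups}

\begin{corollary}\label{cor:pi1}
Let $M$ be a closed connected smooth manifold of dimension $n\geqslant3$, with universal cover $\widetilde M$. The map
\[H_*\big(\Omega(M\setminus\mathrm{pt});R\big)\longrightarrow H_*(\Omega M;R)\]
fails to be surjective if and only if $\pi_1(M)$ is finite and $H^*(\widetilde M;K)$ is monogenic.
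\end{corollary}

\begin{proof}
Removing a point does not change the fundamental group. So it is enough to consider the loop spaces of the inclusion $\widetilde M\setminus F\to\widetilde M$, where $F$ is the fibre over the removed point. If $F$ is infinite, then $\widetilde M$ is not compact, so it has the homotopy type of a complex of dimension less than $n$ \cite{Whi61}. The inclusion is $(n-1)$-connected, and therefore has a section up to homotopy. If $F$ is finite, choose a point $x\in F$ and an embedded ball $\mathbb{D}$ containing $F$. The inclusions
\[\widetilde M\setminus\mathbb{D}\ \subset\ \widetilde M\setminus F\ \subset\ \widetilde M\setminus\{x\}\]
have a homotopy equivalence as composite. So the three loop spaces have the same image in $H_*(\Omega\widetilde M;R)$, and Theorem~\ref{thm:main} applies to $\widetilde M$.
\end{proof}

\appendix

\section{Proof of the balancing relation}\label{app}

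We keep the assumptions of Proposition~\ref{prop:balance}. The ring $R$ is a discrete valuation ring, the algebra $H^*(M;K)$ is not monogenic, and $\sigma$ is a section of order $r$ with obstruction $\lambda$.

\begin{proof}[Proof of Proposition~\ref{prop:balance}]
We work in the complex
\[\mathcal{D}=\Hom\big(B,\Der(E,N)\big)~,\]
whose elements are families $x\mapsto\Theta_x$ of derivations. A derivation has weight $j\geqslant-1$ when it sends $V$ to $N^{(j)}$ and $\tau$ to $N^{(j+1)}$. As before, the differential splits as $\partial=\partial_0+\partial_1$. Two maps commute with $\partial_0$: the restriction of a derivation from $E$ to $B$, and the extension of a derivation of $B$ by $\tau\mapsto0$. Since $\tau$ occurs in the differential of the generators only through $\delta t=\tau$, we have
\begin{equation}\label{eq:dtau}
\partial(c\,\partial_\tau)=\pm(\partial c)\,\partial_\tau\pm c\,\partial_t
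\end{equation}
for every linear map $c\colon B\to N$.

We construct, for $j=0,\ldots,r-1$ in turn, an element $\Theta\in\mathcal{D}$ of degree $2-n$ with the following three properties.
\begin{enumerate}
\item[(a)] We have $\Theta^{(-1)}_x=(sx+\nu(x)s)\,\partial_\tau$, for a chain map $\nu\colon B\to B$ of degree $0$.
\item[(b)] The boundary $Z=\partial\Theta$ has weight at least $j$.
\item[(c)] The restriction of $Z^{(j)}$ to $B$ is $\ad(u)$, for a chain map $u\colon B\to N^{(j)}$.
\end{enumerate}
By \eqref{eq:dtau}, the family $\Theta_x=(sx)\,\partial_\tau$ satisfies (a) and (b) for $j=0$.

\medskip

\noindent\emph{Step 1. From {\rm(a)} and {\rm(b)} to {\rm(c)}.}
Since $\partial Z=0$, the component $Z^{(j)}$ is a cycle for $\partial_0$. We have $N^{(j)}=B\otimes C\otimes B$, with $C=s(B\tau)^j$. Lemma~\ref{lem:duality} gives
\[Z^{(j)}\big|_B=c\,\partial_t+\ad(u)+\partial_0\Theta'~,\]
where $c\colon B\to B\otimes C$ and $u\colon B\to N^{(j)}$ are chain maps and where $\Theta'$ has weight $j$. Extend $\Theta'$ by $\tau\mapsto0$. By \eqref{eq:dtau}, the boundary of $c\,\partial_\tau$ has weight $j$, and its restriction to $B$ is $\pm c\,\partial_t$. So, for a suitable sign, the element $\Theta\pm c\,\partial_\tau-\Theta'$ satisfies (b) and (c). It also satisfies (a). Indeed, for $j\geqslant1$ the component of weight $-1$ is unchanged, and for $j=0$ the map $c$ takes its values in $Bs$ and only modifies $\nu$.

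\medskip

\noindent\emph{Step 2. Evaluation on the section.}
Suppose that $\Theta$ satisfies (a), (b), and (c). Evaluating derivations on the values of $\sigma$, we get a map $w=\Theta(\id\otimes\sigma)\colon B\otimes B\to N$ whose boundary is
\[\partial w=Z(\id\otimes\sigma)\pm\Theta(\id\otimes\partial\sigma)~.\]
The first term has weight at least $j$, and its component of weight $j$ is $\ad_u$. The second one has weight at least $r-1$, and its component of weight $r-1$ is $\pm\Gamma_\nu(\id\otimes\lambda)$. Lemma~\ref{lem:star}, with $p=0$ and $q=j$, yields
\[\ad_u\simeq0\quad\text{if }j<r-1~,\qquad\qquad\ad_u\simeq\pm\Gamma_\nu(\id\otimes\lambda)\quad\text{if }j=r-1~.\]
In the second case, the proposition is proved, after changing the sign of $u$ if necessary.

\medskip

\noindent\emph{Step 3. From $j$ to $j+1$.}
Suppose that $j<r-1$. By Step~2 and Lemma~\ref{lem:divide}, we have $u=\partial_0u_1$ for some $u_1\colon B\to N^{(j)}$. Subtract from $\Theta$ the family of derivations of weight $j$ which equals $\ad(u_1)$ on $B$ and vanishes on $\tau$. Properties (a) and (b) still hold, and $Z^{(j)}$ now vanishes on $B$.

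It remains to deal with its value on $\tau$. As $D\tau=0$, the map $Z(\tau)\colon B\to N$ is, up to sign, the boundary of $\Theta(\tau)$. It has weight at least $j+1$, and $j+1\leqslant r-1$. By Lemma~\ref{lem:star}, with $p=0$ and $q=j+1$, its component of weight $j+1$ is a boundary for $\partial_0$. Therefore $Z^{(j)}=\partial_0(w_1\,\partial_\tau)$ for some $w_1\colon B\to N^{(j+1)}$. The element $\Theta-w_1\,\partial_\tau$ satisfies (a), and it satisfies (b) with $j+1$ in place of $j$. We can return to Step~1, which completes the induction.
\end{proof}

\end{document}
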